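\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Reductions of arbitrary order and linear degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that hydrodynamic reductions of an arbitrary multidimensional quasilinear system are rigid along genuinely nonlinear characteristics: for any number of components, every higher-order deformation is removed by a Miura transformation. This establishes, along the reduction, the linear degeneracy conjectured by Ferapontov, Novikov and Roustemoglou. We then classify the reductions of arbitrary finite order in the two model cases. Those of the dKP hierarchy factor through the Gibbons--Tsarev system. Those of the hierarchy of Pavlov's chain are of hydrodynamic, Burgers or Korteweg--de Vries type. Finally, we prove that dispersive reductions of the Mikhalev system extend automatically to this hierarchy, so that the terminating ones belong to the same list.
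\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A hydrodynamic reduction of a multidimensional dispersionless equation is a family of solutions governed by commuting first-order systems in one space dimension. The basic example is due to Gibbons and Tsarev \cite{GT1,GT2}. They described such families for the dispersionless KP (dKP) hierarchy by functions $\mu^1,\dots,\mu^N,V$ of Riemann invariants $R^1,\dots,R^N$ satisfying
\begin{equation}\label{GT}
\pa_i\mu^j=\frac{\pa_iV}{\mu^i-\mu^j},\qquad
\pa_i\pa_jV=\frac{2\,\pa_iV\pa_jV}{(\mu^i-\mu^j)^2},\qquad i\ne j.
\end{equation}
The reduced systems are solvable by Tsarev's method \cite{Ts}, and their abundance was turned into a test of integrability in \cite{FK}. This theory starts from an ansatz: the reduced systems are diagonal and of first order. One would like to know what the ansatz leaves out, that is, which $(1+1)$-dimensional systems a given equation contains.

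Diagonality was examined recently by Arsie, Lorenzoni, Perletti and van Gemst \cite{ALPG}. Working with first-order systems defined by regular $F$-manifolds, they found that dKP has no reductions with Jordan blocks. By contrast, Pavlov's chain \cite{Pa}
\begin{equation}\label{chain}
C^\alpha_y=C^{\alpha+1}_x-C^0C^\alpha_x,\qquad \alpha\ge0,
\end{equation}
has reductions of every Jordan type, coming from eventual identities and, more generally, from Nijenhuis operators. A similar contrast was noticed in \cite{XF}.

Less is known about the order. Mart\'inez Alonso and Shabat \cite{MAS1,MAS2} found that the Burgers hierarchy and the hierarchies of energy-dependent Schr\"odinger operators are reductions of \eqref{chain}, and began a theory of the differential constraints compatible with its flows (see also \cite{AS,Pa}). Ferapontov, Novikov and Roustemoglou \cite{FNR} studied one- and two-component higher-order reductions of the associated Mikhalev system \cite{Mi}. They proved that dKP has no one-component reductions of this kind, and conjectured that among integrable systems in three dimensions only the linearly degenerate ones have any.

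In this paper we treat reductions of any order and with any number of components. Our first result holds for every quasilinear system, integrable or not, in any dimension $d\geq3$. \emph{If the characteristics of a hydrodynamic reduction are genuinely nonlinear, all its higher-order deformations are trivial} (Theorem \ref{rigid}). Moreover, for $d=3$, a single branch with non-trivial dispersion forces linear degeneracy on a whole component of the characteristic curve (Theorem \ref{disp}). This is the conjecture of \cite{FNR}, with linear degeneracy understood along the reduction.

For the two hierarchies of \cite{ALPG} we then drop every ansatz and require only that the number of fields be finite. For dKP nothing appears beyond \eqref{GT} (Theorem \ref{dkp}). For Pavlov's chain, put $G=\exp(-\sum C^\alpha\lambda^{-\alpha-1})$. We prove that \emph{every reduction satisfies one of the equations}
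\begin{align}
G_x+UG&=0,\tag{I}\label{I}\\
G_x+UG&=c(\lambda),\tag{II}\label{II}\\
UG^2+\tfrac14G_x^2-\tfrac12GG_{xx}&=c(\lambda),\tag{III}\label{III}
\end{align}
\emph{where $U$ is rational in $\lambda$ and $c$ has constant coefficients} (Theorem \ref{pavlov}). The reductions of \cite{ALPG} are of type \eqref{I}. Equations \eqref{II} and \eqref{III} with polynomial $U$ are the constraints of \cite{MAS1,MAS2}. What is new is that the list is complete, and the reason is Lie's bound on the dimension of a Lie algebra of vector fields on the line. For dispersive reductions of the Mikhalev system we show that compatibility with the higher flows is automatic. This classifies the terminating ones in any number of components (Theorem \ref{mikh}).

We use the symbolic representation of differential polynomials \cite{GD}, and resonance arguments in the spirit of \cite{ZS}. The filtration by the number of factors and the leading monomial argument of Lemma \ref{hopf} come from the one-component analysis in \cite{FNR}.

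Section 2 fixes the definitions. Section 3 deals with general quasilinear systems. Sections 4, 5 and 6 concern dKP, Pavlov's chain and the Mikhalev system, respectively. In Section 7 we indicate what remains open.

\section{Quasilinear systems and their reductions}
All functions are holomorphic and all statements are local. We write $D_a=\pa/\pa t_a$, with $t_1=x$, $t_2=y$, $t_3=t$, and $\pa_i=\pa/\pa R^i$.

\subsection{Higher-order reductions}
Consider a system
\begin{equation}\label{QL}
\sum_{a=1}^d\sA^a(u)D_au=0,\qquad d\ge3,
\end{equation}
whose matrices may be rectangular. Put $\sA(\xi)=\sum\xi_a\sA^a$, and let $\pa_\gamma\sA$ be the derivative of the coefficients along a vector $\gamma$. A covector $\xi$ is \emph{characteristic} if $\ker\sA(\xi)\neq0$, and \emph{simple} if this kernel is a line. We assume that, for each $u$, a generic covector is not characteristic.

\begin{definition}
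A simple characteristic $\xi$, with kernel spanned by $\gamma$, is \emph{linearly degenerate} if $(\pa_\gamma\sA)(\xi)\gamma\in\im\sA(\xi)$. Otherwise it is \emph{genuinely nonlinear}. The system is linearly degenerate if all its simple characteristics are.
\end{definition}

For the dKP system
\begin{equation}\label{dKP}
V_y=W_x,\qquad W_y=V_t-VV_x,
\end{equation}
the characteristics $\xi=(1,\mu,\mu^2+V)$ have $\gamma=(1,\mu)$ and are genuinely nonlinear. For the Mikhalev system
\begin{equation}\label{M}
v_y=w_x,\qquad v_t=w_y-vw_x+wv_x,
\end{equation}
the characteristics $\xi=(1,\mu,\mu^2-v\mu+w)$ have $\gamma=(1,\mu)$ and are linearly degenerate.

A \emph{differential polynomial} is a polynomial in the derivatives $R^i_{(n)}=\pa_x^nR^i$, $n\ge1$, whose coefficients are functions of $R=(R^1,\dots,R^N)$. The degree of $R^i_{(n)}$ is $n$.

\begin{definition}\label{HOR}
A \emph{higher-order reduction} of \eqref{QL} consists of commuting formal flows and a formal substitution,
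\begin{equation}\label{red}
D_aR^i=\xi^i_a(R)R^i_x+\sum_{m\ge1}\epsilon^mF^i_{a,m},\qquad
u=u^0(R)+\sum_{m\ge1}\epsilon^mu_m,
\end{equation}
which satisfy \eqref{QL} identically. Here $F^i_{a,m}$ and $u_m$ are differential polynomials of degrees $m+1$ and $m$, and $D_1=\pa_x$. We require that
\begin{itemize}
\item[(i)] the vectors $\gamma_i=\pa_iu^0$ are non-zero and the characteristics $\xi^i$ are simple;
\item[(ii)] for $i\neq j$ one has $\xi^i\ne\xi^j$, and the line through them is not entirely characteristic.
\end{itemize}
The reduction is \emph{terminating} if the sums are finite. It is \emph{trivial} if they are removed by a Miura transformation $R\mapsto R+\sum_{m\geq1}\epsilon^mM_m$, with $\deg M_m=m$.
\end{definition}

At leading order \eqref{red} is a hydrodynamic reduction, that is,
\begin{equation}\label{lead}
\sA(\xi^i)\gamma_i=0,\qquad \pa_j\xi^i\wedge(\xi^j-\xi^i)=0\quad(i\ne j).
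\end{equation}

\subsection{Dispersion laws}\label{waves}
Fix a constant solution $R_0$ of \eqref{red}. By homogeneity we may set $\epsilon=1$ and regard wave numbers as formal variables. The linearisation of $D_a$ at $R_0$ acts on multiples of $e^{kx}$ by a matrix $k\Lambda_a(k)$, with $\Lambda_a(0)=\operatorname{diag}(\xi^i_a)$. These matrices commute and the $\xi^i$ are distinct. Hence they have a common eigenbasis $e_i(k)$ over $\CC[[k]]$, with eigenvalues $\xi^i(k)=\xi^i+O(k)$. We call the series $\xi^i(k)$ the \emph{dispersion laws} at $R_0$. The linearisation of $u$ sends $e_i(k)$ to a vector $\gamma_i(k)$ with $\gamma_i(0)\neq0$ and $\sA(\xi^i(k))\gamma_i(k)=0$.

The term of order $s$ in the Taylor expansion of an expression at $R_0$ is determined by its \emph{symbols}. These are the values of the $s$-th derivative on the waves $e_{i_l}(k_l)e^{k_lx}$, $l=1,\dots,s$, with the exponential omitted. On symbols, $\pa_x$ and the linear part of $(D_1,\dots,D_d)$ act as multiplication by
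\begin{equation}\label{Xi}
\kappa=\sum_lk_l,\qquad \Xi=\sum_lk_l\,\xi^{i_l}(k_l).
\end{equation}

\subsection{Hierarchies and differential constraints}
Put $D(\zeta)=\sum_{n\ge1}\zeta^{-n}D_n$. The dKP hierarchy \cite{TT} is the system
\[
D_np=\pa_xB_n(p),\qquad p(z)=z+\sum_{k\ge1}h_kz^{-k},\qquad
\log\frac{p(\zeta)-q}{\zeta}=-\sum_{n\geq1}B_n(q)\zeta^{-n}.
\]
The polynomial $B_n'$ is monic of degree $n-1$, and $B_2=q^2/2+V$ with $V=-h_1$. In generating form,
\begin{equation}\label{genP}
D(\zeta)p(z)=-\pa_x\log\bigl(p(\zeta)-p(z)\bigr).
\end{equation}

The hierarchy of Pavlov's chain \cite{MAS1,Pa} is the system
\[
D_nG=\langle A_n,G\rangle,\qquad G=1+\sum_{k\ge1}g_k\lambda^{-k},\qquad A_n=(\lambda^{n-1}G)_+,
\]
where $\langle a,b\rangle=ab_x-a_xb$ and $(\cdot)_+$ is the polynomial part. For $C=-\log G=\sum C^\alpha\lambda^{-\alpha-1}$ it reads
\begin{equation}\label{Cflow}
D_nC=A_nC_x+A_{n,x}.
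\end{equation}
The case $n=2$ is \eqref{chain}, and $(v,w)=(g_1,g_2)$ solves \eqref{M}. The generating form \cite{AS} is
\begin{equation}\label{genG}
D(\zeta)G(\lambda)=\frac{\langle G(\zeta),G(\lambda)\rangle}{\zeta-\lambda}.
\end{equation}
The right-hand sides of \eqref{genP} and \eqref{genG} are symmetric in the two parameters. Therefore
\begin{equation}\label{sym}
D(\zeta)h_k=D_kp(\zeta),\qquad D(\zeta)g_k=D_kG(\zeta).
\end{equation}

Let $f_k$ stand for $h_k$ or $g_k$. We consider solutions whose components lie in a field containing $\CC$, with commuting $\CC$-linear derivations $D_n$. We denote by $\KK$ the subfield generated over $\CC$ by the $\pa_x^jf_k$. It is stable under all $D_n$.

\begin{definition}
A solution is \emph{constrained} if there is a finite non-trivial relation
\begin{equation}\label{con}
\sum_{k,j}a_{kj}\,\pa_x^jD_nf_k=0\qquad\text{for all }n\ge1,
\end{equation}
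with coefficients independent of $n$.
\end{definition}

By linear algebra the $a_{kj}$ can be taken in $\KK$. A differential constraint $\Phi(f,f_x,\dots)=0$ with $d\Phi\neq0$, valid for all times, gives \eqref{con} upon differentiation.

A \emph{reduction of finite order} of a hierarchy consists of finitely many fields $r^1,\dots,r^l$, commuting flows $D_nr^i$, and expressions $f_k$ solving the hierarchy identically. Each $D_nr^i$ and each $f_k$ is an arbitrary function of $r$ and finitely many of its $x$-derivatives, defined on a common connected open subset of the jet space. Every such reduction is constrained. Indeed, the linearisations of $f_1,\dots,f_{l+1}$ are $l+1$ rows of length $l$ over the Ore domain of differential operators. They are therefore linearly dependent, and we apply the dependence to $D_nr$.

\section{Non-existence of higher-order reductions in the genuinely nonlinear case}
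\subsection{Rigidity}
\begin{theorem}\label{rigid}
If the characteristics $\xi^1,\dots,\xi^N$ of a higher-order reduction of \eqref{QL} are genuinely nonlinear at a point, then the reduction is trivial near that point.
\end{theorem}

We need a lemma on the Hopf equation. On $\CC[R_{(1)},R_{(2)},\dots]$ consider the derivations
\[
X=\sum_{n\ge1}R_{(n+1)}\frac{\pa}{\pa R_{(n)}},\qquad
T=\sum_{n\ge1}\bigl(\pa_x^n(RR_x)-RR_{(n+1)}\bigr)\frac{\pa}{\pa R_{(n)}}.
\]

\begin{lemma}\label{hopf}
Let $\phi$ be homogeneous of degree at least $2$.
\begin{itemize}
\item[(i)] If $T\phi=0$ or $(T-R_x)\phi=0$, then $\phi=0$.
\item[(ii)] If $(T-R_x)\phi\in\im X$, then $\phi\in\im X$.
\end{itemize}
\end{lemma}

\begin{proof}
Order monomials lexicographically, with higher derivatives dominating. We have $TR_x=R_x^2$, while for $n\ge2$ the leading term of $TR_{(n)}$ is $(n+1)R_xR_{(n)}$. Thus $T$ multiplies the leading term of $\phi$ by $bR_x$, with $b\ge\deg\phi\geq2$. This gives (i).

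Along $R_\tau=RR_x$ we have $\phi_\tau=(T-R_x)\phi+\pa_x(R\phi)$. So in (ii) the density $\phi$ is conserved. Its variational derivative $\psi$ then satisfies $\psi_\tau=R\psi_x$, that is, $T\psi=0$. By (i), $\psi=0$, so $\phi=\pa_xM$ with $M$ homogeneous of positive degree. Since $\pa_x(\pa M/\pa R)=\pa\phi/\pa R=0$, the polynomial $M$ does not involve $R$. Hence $\phi=XM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We work on a neighbourhood where the hypotheses hold. Suppose the corrections of order less than $m$ have been removed. Let $F^i=(F^i_{a,m})_a$ and $\hat u=u_m$, and let $\nabla=(\nabla_a)$ be the undeformed flows. At order $\epsilon^m$, commutativity and \eqref{QL} give
\begin{gather}
(\nabla-\xi^i\pa_x)\wedge F^i=R^i_x\sum_l\pa_l\xi^i\wedge F^l,\label{L1}\\
\sum_a\sA^a\nabla_a\hat u+\sum_i\sA(F^i)\gamma_i+\sum_iR^i_x(\pa_{\hat u}\sA)(\xi^i)\gamma_i=0.\label{L2}
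\end{gather}
The transformation $R\mapsto R+\epsilon^mM$ adds to $(F,\hat u)$ the solution
\begin{equation}\label{triv}
F^i=(\nabla-\xi^i\pa_x)M^i-R^i_x\sum_l\pa_l\xi^i\,M^l,\qquad \hat u=-\sum_iM^i\gamma_i.
\end{equation}
It suffices to show that all solutions have this form.

Say that a monomial $R^{i_1}_{(n_1)}\cdots R^{i_s}_{(n_s)}$ has \emph{length} $s$ and \emph{type} $\{i_1,\dots,i_s\}$, counted with multiplicities. The type is \emph{pure} if all indices coincide, and \emph{mixed} otherwise. No operator above lowers the length. Let $s$ be the least length occurring in $(F,\hat u)$. We remove the part of length $s$ by \eqref{triv}, with $M$ of length $s$. Since lengths do not exceed $m+1$, iteration finishes the proof. We find $M$ point by point. It is the unique solution of a linear system with holomorphic coefficients, and so it is holomorphic.

\textsc{Step 1: mixed types.} Fix a mixed type of length $s$. Represent its monomials by the products $k_1^{n_1-1}\cdots k_s^{n_s-1}$, symmetrised over equal indices. The length-preserving parts of $\pa_x$ and $\nabla$ become $\kappa=\sum k_l$ and $\Xi=\sum k_l\xi^{i_l}$. By \eqref{L1},
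\[
F^i=M^i(\Xi-\kappa\xi^i)
\]
for a rational function $M^i$. Its only possible pole is a hyperplane on which $\Xi=\kappa\xi^i$. Two different indices cannot give the same hyperplane. Otherwise $\kappa$ and $\Xi$ would both vanish on it, which happens only for a pure type.

Equation \eqref{L2} becomes $\sA(\Xi)(\hat u+\sum M^i\gamma_i)=0$. By Definition \ref{HOR}(ii), $\sA(\Xi)$ is injective for generic $k$. Hence $\hat u=-\sum M^i\gamma_i$. The left-hand side is polynomial, the $\gamma_i$ are non-zero, and the poles of different $M^i$ cannot cancel. So each $M^i$ is polynomial, as required.

\textsc{Step 2: the equations for a pure type.} From now on $F^i$ and $\hat u$ denote the parts of length $s$ and pure type $j$, and $X$, $T$, $R_x$ refer to the field $R^j$. At length $s$, equations \eqref{L1} and \eqref{L2} give
\begin{gather}
F^i=\phi^i(\xi^j-\xi^i)\quad(i\ne j),\notag\\
\sA(\xi^j)\Bigl(X\hat u+\sum_{i\ne j}\phi^i\gamma_i\Bigr)+\sA(F^j)\gamma_j=0,\label{P1}
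\end{gather}
for some scalars $\phi^i$ of degree $m+1$.

Let $f$ have length $s$ and pure type $j$. The parts of length $s+1$ and pure type $j$ of $\pa_xf$ and $\nabla f$ are $R_x\pa_jf$ and $\xi^jR_x\pa_jf+\pa_j\xi^j\,Tf$. Let $\tilde F^i$ be the part of the original $F^i$ of length $s+1$ and pure type $j$. The corresponding part of \eqref{L1} is
\[
(\xi^j-\xi^i)\wedge\bigl(R_x\pa_jF^i+X\tilde F^i\bigr)+\pa_j\xi^j\wedge TF^i
=\delta^i_j\,R_x\sum_l\pa_l\xi^j\wedge F^l .
\]
By \eqref{lead}, both $\pa_j\xi^i$ and $\pa_i\xi^j$ are multiples of $\xi^j-\xi^i$ for $i\neq j$. Therefore
\begin{gather}
\pa_j\xi^j\wedge(T-R_x)F^j=0,\label{P2}\\
\pa_j\xi^j\wedge(\xi^j-\xi^i)\,(T-R_x)\phi^i\in\im X\qquad(i\ne j).\label{P3}
\end{gather}

\textsc{Step 3: $F^j=0$.} Differentiating $\sA(\xi^j)\gamma_j=0$ with respect to $R^j$ and using genuine nonlinearity, we get
\[
\sA(\pa_j\xi^j)\gamma_j\notin\im\sA(\xi^j).
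\]
In particular $\pa_j\xi^j\ne0$. By \eqref{P2} and Lemma \ref{hopf}(i), $F^j$ is a multiple of $\pa_j\xi^j$. By \eqref{P1} this multiple is zero. Since $\xi^j$ is simple, \eqref{P1} now says that
\begin{equation}\label{P4}
X\hat u+\sum_{i\ne j}\phi^i\gamma_i\quad\text{is a multiple of }\gamma_j.
\end{equation}

\textsc{Step 4: $\phi^i\in\im X$.} Let $I$ be the set of $i\ne j$ such that $\xi^i=\xi^j+\tau_i\pa_j\xi^j$ for some number $\tau_i$, and put $\tau_j=0$. For $i\notin I$ the claim follows from \eqref{P3} and Lemma \ref{hopf}(ii).

If $I$ is not empty, some matrix $\sA(\xi^j+\tau\pa_j\xi^j)$ has a left inverse $\mathsf B$, by Definition \ref{HOR}(ii). The vectors $\gamma_i$, $i\in I\cup\{j\}$, are eigenvectors of $\mathsf B\sA(\pa_j\xi^j)$ with the distinct eigenvalues $1/(\tau-\tau_i)$. Hence they are independent. Reading \eqref{P4} modulo $\im X$ proves the claim for $i\in I$.

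We can thus write $\phi^i=XM^i$ for all $i\ne j$. By \eqref{P4} and the injectivity of $X$, there is an $M^j$ with $\hat u=-\sum_iM^i\gamma_i$. This is the part of \eqref{triv} of length $s$ and pure type $j$.
\end{proof}

\begin{corollary}
All higher-order reductions of the dKP system \eqref{dKP} are trivial. More generally, suppose that each simple characteristic of \eqref{QL} in a dense set is the characteristic of a one-component higher-order reduction which is non-trivial near the corresponding point. Then \eqref{QL} is linearly degenerate.
\end{corollary}

\subsection{Dispersion}
Theorem \ref{rigid} detects linear degeneracy at the covectors $\xi^i$. When the reduction has dispersion, much more is true.

\begin{theorem}\label{disp}
Let $d=3$, and suppose that a dispersion law $\xi^j(k)$ at $R_0$ is not constant. Then the characteristic variety at $u^0(R_0)$ contains an irreducible curve through $\xi^j$ whose simple points are all linearly degenerate.
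\end{theorem}

\begin{proof}
Write $\xi(k)=\xi^j(k)$ and $\gamma(k)=\gamma_j(k)$, and take two waves of the $j$-th family in \eqref{Xi}. Let $\sum_iQ^i_ae_i(\kappa)$ and $q$ be the symbols of the quadratic parts of $D_aR$ and of $u$. Commutativity gives $(\Xi-\kappa\xi^i(\kappa))\wedge Q^i=0$. On the diagonal $k_1=k_2=k$ the first factor equals $2k(\xi(k)-\xi^i(2k))$, which is non-zero for every $i$, including $i=j$. Hence
\begin{equation}\label{rho}
Q^i=\rho^i\bigl(\Xi-\kappa\xi^i(\kappa)\bigr),
\end{equation}
where $\rho^i$ is a quotient of power series with no pole along the diagonal.

The quadratic part of $D_au$ has symbol $\Xi_aq+\sum_iQ^i_a\gamma_i(\kappa)$. With $h=q+\sum\rho^i\gamma_i(\kappa)$, the quadratic part of \eqref{QL} therefore reads
\begin{equation}\label{bil}
\sA(\Xi)h+k_2(\pa_{\gamma(k_1)}\sA)(\xi(k_2))\gamma(k_2)+k_1(\pa_{\gamma(k_2)}\sA)(\xi(k_1))\gamma(k_1)=0 .
\end{equation}
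On the diagonal this says that $\xi(k)$ is linearly degenerate over $\CC((k))$. The non-constant formal arc $\xi(k)$ is Zariski dense in an irreducible component of the characteristic variety, and this component is a plane curve. Linear degeneracy is a Zariski closed condition on simple characteristics, so the theorem follows.
\end{proof}

\section{Reductions of the dKP hierarchy}
We now allow reductions which are not polynomial or homogeneous, and which need not have a diagonal leading term.

\begin{theorem}\label{dkp}
Consider a reduction of finite order of the dKP hierarchy. Near a generic point of the jet space there are independent functions $R^1,\dots,R^N$ of $r$ and its derivatives such that all $h_k$ are functions of $R$ and
\[
\pa_ip=\frac{\pa_iV}{\mu^i-p},\qquad D_nR^i=B_n'(\mu^i)R^i_x,
\]
where the $\mu^i$ are distinct and $(\mu^1,\dots,\mu^N,V)$ solves the Gibbons--Tsarev system \eqref{GT}.
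\end{theorem}

\begin{proof}
\textsc{Step 1: $p_x$ is a rational function of $p$.} Let $\mathbb L=\KK(p,p_x,p_{xx},\dots)\subset\KK((z^{-1}))$. We identify $\mathbb L\otimes_\KK\mathbb L$ with a ring of series in two variables, by writing the first factor in $z$ and the second in $\zeta$. By \eqref{sym}, $D(\zeta)$ maps $\KK$ into the second factor.

Multiply \eqref{con} by $z^{-n}$, sum over $n$, and use \eqref{sym}. We obtain
\[
\Phi:=\sum_{k,j}a_{kj}\,\pa_x^{j+1}B_k(p(z))=0 .
\]
This is an algebraic differential equation for $p$ over $\KK$, of order $m$, say. The derivative of $\Phi$ with respect to $\pa_x^mp$ is $\sum_ka_{k,m-1}B_k'(p)$. It is non-zero, since $p$ is transcendental over $\KK$.

Apply $D(\zeta)$ to $\Phi=0$, and put $\delta=p(\zeta)-p(z)$. By \eqref{genP},
\[
\pa_x^m\frac{\delta_x}{\delta}+\sum_{j<m}b_j\,\pa_x^j\frac{\delta_x}{\delta}\in\mathbb L\otimes_\KK\mathbb L
\]
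for some $b_j$ in the first factor. Multiplying by $\delta^{m+1}$, we see that $\delta_x^{m+1}$ lies in the ideal $(\delta)$. The quotient by this ideal is $\mathbb L\otimes_{K_0}\mathbb L$, where $K_0=\KK(p)$, and it is reduced because the characteristic is zero. Thus $p_x\otimes1=1\otimes p_x$ in this quotient. This means that $p_x=\varphi(p)$ for some $\varphi\in\KK(q)$.

\textsc{Step 2: $\varphi$ has simple poles.} Since $D_2p=pp_x+V_x$, the commutativity of $D_1$ and $D_2$ gives
\[
\varphi_y-q\varphi_x+V_x\varphi'=\varphi^2+V_{xx},
\]
where $\varphi'=\pa\varphi/\pa q$ and subscripts act on the coefficients. At a pole of order $l$, the right-hand side has order $2l$ and the left-hand side has order at most $l+1$. So $l=1$. The series $p_x$ and $D_np=B_n'(p)\varphi(p)+B_{n,x}(p)$ vanish at $z=\infty$. Hence
\begin{equation}\label{hor}
\varphi=\sum_{i=1}^N\frac{c_i}{\mu^i-q},\qquad D_np=\sum_{i=1}^N\frac{c_iB_n'(\mu^i)}{\mu^i-p},
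\end{equation}
with distinct $\mu^i$ and non-zero $c_i$, holomorphic near a generic point.

\textsc{Step 3: the differential of $p$ on the jet space.} Fix one of the fields $r$, and let $p_j=\pa p/\pa r_{(j)}$ and $p_{-1}=0$. Differentiating $p_x=\varphi(p)$ gives
\[
p_{j-1}=\bigl(\varphi'(p)-\pa_x\bigr)p_j+\frac{\pa\varphi}{\pa r_{(j)}}(p).
\]
For large $j$ the last term vanishes. The series $p_j$ tend to zero in the $z^{-1}$-adic topology, and $\varphi'(p)-\pa_x$ does not lower the order in $z^{-1}$. Therefore $p_j=0$ for large $j$. By descending induction, each $p_j$ is a rational function of $p$ which vanishes at infinity and has poles only at the $\mu^i$.

If $p_j$ has the leading polar term $b(\mu^i-p)^{-l}$ with $l\ge2$, then $p_{j-1}$ has the leading polar term $(1-l)bc_i(\mu^i-p)^{-l-2}$. Iterating would give $p_{-1}\neq0$. So all poles are simple, and
\[
dp=\sum_i\frac{\omega_i}{\mu^i-p}
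\]
for one-forms $\omega_i$ on a finite-dimensional jet space. By \eqref{hor}, $\omega_i(D_n)=c_iB_n'(\mu^i)$. In particular the $\omega_i$ are independent.

\textsc{Step 4: Riemann invariants.} The rest is the classical computation of \cite{GT2}. The coefficient of $z^{-1}$ gives $dV=\sum\omega_i$. The double and simple poles of $d(dp)=0$ give
\[
\Bigl(d\mu^i-\sum_{j\ne i}\frac{\omega_j}{\mu^j-\mu^i}\Bigr)\wedge\omega_i=0,\qquad
d\omega_i=2\sum_{j\ne i}\frac{\omega_j\wedge\omega_i}{(\mu^i-\mu^j)^2}.
\]
By the Frobenius theorem, $\omega_i$ is a multiple of some $dR^i$. Then $p$ and the $\mu^i$ are functions of $R$, and $\omega_i=\pa_iV\,dR^i$. The two displayed equations become \eqref{GT}, and the formula for $\omega_i(D_n)$ gives the flows.
\end{proof}

\section{Reductions of Pavlov's hydrodynamic chain}
\subsection{The classification}
\begin{theorem}\label{pavlov}
A solution of the hierarchy of Pavlov's chain is constrained if and only if it satisfies \eqref{I}, \eqref{II} or \eqref{III}, with $U\in\KK(\lambda)$ and with a Laurent series $c$ in $\lambda^{-1}$ whose coefficients are annihilated by all $D_n$. In particular, every reduction of finite order is of one of these three types.
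\end{theorem}

\begin{proof}
\textsc{Step 1: a linear equation for $G$.} By \eqref{sym}, relation \eqref{con} is equivalent to
\[
\sum_{k,j}a_{kj}\,\pa_x^j\langle A_k,G\rangle=0.
\]
The operator $\langle A_k,\cdot\rangle$ is a polynomial in $\lambda$ with leading term $\lambda^{k-1}\pa_x$. So these operators form a basis of the polynomials in $\lambda$ over the skew field of fractions of $\KK[\pa_x]$. Clearing denominators, we see that a solution is constrained if and only if $G$ is annihilated by a non-zero differential operator over $\KK(\lambda)$.

Each of \eqref{I}, \eqref{II}, \eqref{III} provides such an operator, after differentiation in $x$ if necessary. Conversely, suppose that one exists, and let
\[
P=\pa_x^m+b_{m-1}\pa_x^{m-1}+\dots+b_0
\]
be the monic one of least order.

\textsc{Step 2: the solutions of $P$ form a Lie algebra.} Put $S=\KK(\lambda)\otimes_\KK\KK(\zeta)$. By the minimality of $m$, the products $G^{(i)}(\zeta)G^{(j)}(\lambda)$ with $i,j<m$ are independent over $S$. Here superscripts denote $x$-derivatives. Using $PG=0$ in both variables to eliminate higher derivatives, write
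\[
P(\lambda)\langle G(\zeta),G(\lambda)\rangle=\sum_{i,j<m}\beta_{ij}(\lambda,\zeta)\,G^{(i)}(\zeta)G^{(j)}(\lambda),\qquad\beta_{ij}\in S.
\]
Apply $D(\zeta)$ to $PG=0$. By \eqref{genG}, the left-hand side above equals
\[
-(\zeta-\lambda)\sum_{j<m}\bigl(D(\zeta)b_j\bigr)G^{(j)}(\lambda).
\]
By \eqref{sym}, each $D(\zeta)b_j$ lies in the $S$-span of the $G^{(i)}(\zeta)$, $i<m$. Hence $\beta_{ij}\in(\zeta-\lambda)S$, and so $\beta_{ij}(\lambda,\lambda)=0$.

Now let $a$ and $b$ be any solutions of $P$ in a differential ring over $\KK(\lambda)$. The same elimination gives
\[
P\langle a,b\rangle=\sum\beta_{ij}(\lambda,\lambda)a^{(i)}b^{(j)}=0.
\]

\textsc{Step 3: $m\le3$.} This is Lie's argument. Embed $\KK(\lambda)$ in the ring of formal power series $\KK(\lambda)[[\sigma]]$ by Taylor expansion, so that $\pa_x$ becomes $\pa_\sigma$. The non-zero solutions of $P$ in this ring vanish to the orders $0,\dots,m-1$, and all these orders occur. For $m\ge2$, the bracket of solutions of orders $m-2$ and $m-1$ has order exactly $2m-4$. Thus $2m-4\le m-1$.

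\textsc{Step 4: the form of $P$.} For $m=1$ we obtain \eqref{I}. Put $W_{ij}=a^{(i)}b^{(j)}-a^{(j)}b^{(i)}$. For $m=2$ and $m=3$, respectively, the elimination gives
\[
P\langle a,b\rangle=(b_0-b_{1,x})W_{01},\qquad
P\langle a,b\rangle=(2b_0-b_{1,x})W_{01}-b_{2,x}W_{02}-b_2W_{12}.
\]
All coefficients vanish by Step 2. Hence $P=\pa_x\circ(\pa_x+U)$ or $P=\pa_x^3-4U\pa_x-2U_x$, with $U\in\KK(\lambda)$. Defining $c$ by \eqref{II} or \eqref{III}, we get $c_x=0$.

\textsc{Step 5: $c$ is constant.} Put $J=P$ if $m=2$, and $J=-P/2$ if $m=3$. Substituting $D_nG=\langle A_n,G\rangle$ in the definition of $c$ gives
\begin{equation}\label{Dc}
D_nc=A_nc_x+\bigl(D_nU-JA_n\bigr)G^{m-1}.
\end{equation}
Since $c_x=0$, the last term has zero $x$-derivative. If it were non-zero, $G_x/G$ would lie in $\KK(\lambda)$, against the minimality of $m$. Therefore $D_nU=JA_n$ and $D_nc=0$.
\end{proof}

\subsection{Some examples}
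\subsubsection{First-order reductions}
For the reductions of \cite[Section 5]{ALPG} one has $dC^{\alpha+1}=L^*dC^\alpha$, with $L$ a Nijenhuis operator. Then $dC=(\lambda-L^*)^{-1}dC^0$ is rational in $\lambda$, and \eqref{I} holds with $U=C_x$. Conversely, in type \eqref{I} the functions $D_nC=A_nU+A_{n,x}$ have a common denominator and vanish at infinity. So the matrix $(D_nC^\alpha)$ has finite rank.

\subsubsection{Rational potentials}
Fix a monic constant series $c$ of degree $e\geq1$. Let $U=\mathsf N/\mathsf Q$, where $\mathsf N$ and $\mathsf Q$ are coprime monic polynomials of degrees $e+l$ and $l$. Take their $e+2l$ coefficients as the fields. Either \eqref{II} or \eqref{III} then determines the $g_k$ recursively as differential polynomials in the fields.

Since $JG=0$, we have $JA_n=J(A_n-\lambda^{n-1}G)=O(\lambda^{e-1})$. Thus $\mathsf Q^2JA_n$ is a polynomial of degree less than $e+2l$, and the equations $D_nU=JA_n$ define flows on the fields. By the computation leading to \eqref{Dc}, the series $\langle A_n,G\rangle$ satisfies the linearisation of \eqref{II} or \eqref{III} which determines $D_nG$. So we obtain a reduction for every $e$ and $l$. The case $l=0$ is that of \cite{MAS1,MAS2}. For $c=\lambda$ and $l=0$ one finds
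\[
g_2=g_1^2-g_{1,x}\qquad\text{and}\qquad g_2=\tfrac32g_1^2+\tfrac14g_{1,xx},
\]
which give the Burgers and the Korteweg--de Vries hierarchies.

\section{Reductions of the Mikhalev system}
We return to Definition \ref{HOR}, for the system \eqref{M}. Only the flows $D_2$ and $D_3$ are now given. The dispersion laws lie on the characteristic conic, so they are determined by their components $\mu^j(k)=\xi^j_2(k)$.

\begin{theorem}\label{mikh}
Consider a higher-order reduction of \eqref{M} all of whose dispersion laws at $R_0$ are non-constant. Let $m_j$ be the order of $\mu^j(k)-\mu^j(0)$. Then
\begin{itemize}
\item[(i)] $m_j\in\{1,2\}$, and $\pa_j\mu^j=(m_j+1)\,\pa_jv$ at $R_0$;
\item[(ii)] near $R_0$ the reduction extends to the whole hierarchy of Pavlov's chain, with $g_1=v$ and $g_2=w$, all $g_k$ and all flows being formal series of differential polynomials;
\item[(iii)] if the reduction terminates, it satisfies \eqref{II} or \eqref{III} with $U$ rational in $\lambda$.
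\end{itemize}
\end{theorem}

For $N=1$, part (i) gives the two positive eigenvalues found in \cite{FNR}.

\begin{proof}
Normalise the waves by $\gamma_j(k)=(1,\mu^j(k))$. In the notation of \eqref{Xi}, put $\mu_l=\mu^{i_l}(k_l)$. Up to sign,
\begin{equation}\label{det}
\det\sA(\Xi)=\sum_{l<l'}k_lk_{l'}(\mu_l-\mu_{l'})^2 .
\end{equation}
For $s\geq2$ this series is non-zero, because the dispersion laws are not constant.

\textsc{Step 1: proof of (i).} In \eqref{bil} the last two terms add up to $(0,(k_1-k_2)(\mu_1-\mu_2))$. Solving for the $v$-component of $h$, we get
\[
q^v+\sum_i\rho^i=-\frac{\kappa(k_1-k_2)}{k_1k_2(\mu_1-\mu_2)}.
\]
Compare the lowest homogeneous parts, which have degree $-m$ with $m=m_j$. By \eqref{rho}, only $\rho^j$ can have negative degree. Moreover $Q^j_2=\kappa\,\pa_j\mu^j/\pa_jv$ up to terms of degree at least $2$. Hence
\[
\frac{\pa_j\mu^j}{\pa_jv}=\frac{(k_1-k_2)(\kappa^{m+1}-k_1^{m+1}-k_2^{m+1})}{k_1k_2(k_1^m-k_2^m)}.
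\]
The right-hand side equals $2$ for $m=1$ and $3$ for $m=2$. For $m\ge3$ it has a pole at $k_2=\eta k_1$, where $\eta=e^{2\pi\sqrt{-1}/m}$, because $(1+\eta)^m<0$. This proves (i). In particular $\pa_j\mu^j\ne0$ near $R_0$.

\textsc{Step 2: construction of $C$.} Put $A_2=\lambda+v$ and $A_3=\lambda^2+v\lambda+w$. By \eqref{M}, the operators $D_a-A_a\pa_x$, $a=2,3$, commute, and the equations \eqref{Cflow} for $n=2,3$ are compatible. We solve them order by order in $\epsilon$, using coefficients which are Laurent series in $\lambda^{-1}$.

At leading order put $\lambda_j=\mu^j-v$. The equations become
\[
\pa_jC=\frac{\pa_jv}{\lambda_j-\lambda}.
\]
They are solvable, since \eqref{lead} gives $\pa_i\lambda_j=0$ and $\pa_i\pa_jv=0$ for $i\ne j$.

Let $\theta$ be the leading part of $(1,A_2,A_3)$. At order $\epsilon^m$ the error $f=(0,f_2,f_3)$ has degree $m+1$ and satisfies $(\nabla-\theta\pa_x)\wedge f=0$. We must show that $f=(\nabla-\theta\pa_x)M$. As in the proof of Theorem \ref{rigid}, it suffices to remove the part of least length.

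For a mixed type, the two non-trivial components of $\Xi-\kappa\theta$ are independent linear forms, since three distinct points of a conic are not collinear. So $f=M(\Xi-\kappa\theta)$ with $M$ polynomial. For the pure type $j$ we have $f=\phi\,(\xi^j-\theta)$, and
\[
\xi^j-\theta=(\lambda_j-\lambda)(0,1,\mu^j+\lambda),\quad
\pa_j\theta=\pa_jv\,(0,1,\mu^j+\lambda),\quad
\pa_j\xi^j=\pa_j\mu^j\,(0,1,\mu^j+\lambda_j).
\]
The first two vectors are parallel, so the derivation of \eqref{P3} applies with $\theta$ in place of $\xi^i$. The first and third are independent, so Lemma \ref{hopf}(ii) gives $\phi\in\im X$. Only the invertible series $\lambda_j-\lambda$ and non-vanishing functions of $R$ are inverted in this process.

This constructs $C$. The equation for $n=2$ shows that the corrections contain only negative powers of $\lambda$, since $\pa_x$ is injective in positive degree. It also gives $g_1=v$ and $g_2=w$ for a suitable choice of integration constants.

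\textsc{Step 3: the higher flows.} At leading order $\pa_jC^\alpha=-\lambda_j^\alpha\,\pa_jv$. So $C^0,\dots,C^{N-1}$ can be used as fields in place of $R$. Write $Z_n$ for the right-hand side of \eqref{Cflow}, and $Z_n'$ for its linearisation with respect to $C$. There is a unique evolutionary derivation $Y_n$ such that
\[
\nu:=Z_n-Y_nC=O(\lambda^{-N-1}).
\]
We claim that $\nu=0$. Put $F_a=[D_a,Y_n]$ for $a=2,3$. Since the flows of the hierarchy commute,
\begin{equation}\label{nu}
(D_a-Z_a')\nu=-F_aC,\qquad [D_2,F_3]=[D_3,F_2].
\end{equation}

Expand at $R_0$ as in Section \ref{waves}, and put $\lambda_i(k)=\mu^i(k)-v(R_0)$. By \eqref{Cflow} for $n=2$, the linearisation of $C$ sends $e_i(k)$ to
\[
\chi_i(k)=\frac1{\lambda_i(k)-\lambda}.
\]
The corresponding variation of $A_n$ is $(A_n(\lambda)-A_n(\lambda_i(k)))/(\lambda-\lambda_i(k))$. Hence $\chi_i(k)$ is an eigenvector of $Z_n'$ at $R_0$, with eigenvalue $kA_n(\lambda_i(k))$. It follows that $\nu$ and $F_aR$ have no linear terms. They have no constant terms either, their degrees being positive.

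Suppose that they do not all vanish, and let $s\ge2$ be the lowest order at which one of them is non-zero. Denote the symbols of order $s$ by $\nu$ and $\sum_iF^i_ae_i(\kappa)$. By \eqref{det}, $\Xi$ is not characteristic. The second equation in \eqref{nu} therefore gives $F^i=M^i(\Xi-\kappa\xi^i(\kappa))$ over the field of fractions. By the first equation,
\[
\tilde\nu=\nu+\sum_iM^i\chi_i(\kappa)\quad\text{satisfies}\quad(\Xi_a-Z_a')\tilde\nu=0,\qquad a=2,3.
\]
The variation of $(g_1,g_2)$ defined by $\tilde\nu$ lies in $\ker\sA(\Xi)$, so it vanishes. The equation for $a=2$ then reads $(\Xi_2-\kappa A_2)\tilde\nu=0$, so $\tilde\nu=0$. Since $\nu=O(\lambda^{-N-1})$ and the $\lambda_i(\kappa)$ are distinct, all $M^i$ vanish. Thus the symbols of order $s$ vanish, a contradiction.

Hence $Y_nC=Z_n$ for all $n$. The $Y_n$ commute on the fields $C^0,\dots,C^{N-1}$, and so they commute. This proves (ii).

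\textsc{Step 4: proof of (iii).} If the reduction terminates, then $v,D_2v,\dots,D_2^Nv$ are differential polynomials of finite order in $N$ fields. Their linearisations are dependent. So there are differential operators $P_k$, not all zero, with $\sum_{k=0}^NP_k\,Y_n(D_2^kv)=0$ for all $n$. By the hierarchy, $D_2^kv$ equals $\pa_x^kg_{k+1}$ plus a differential polynomial in $g_1,\dots,g_k$. We thus have a non-trivial relation \eqref{con}, and Theorem \ref{pavlov} applies. Since \eqref{I} is the case $c=0$ of \eqref{II}, this proves (iii).
\end{proof}

\section{Conclusions}
The contrast between dKP and Pavlov's chain found in \cite{ALPG} extends to reductions of all orders, and linear degeneracy accounts for it. Along genuinely nonlinear characteristics, the hydrodynamic reductions of any quasilinear system have no non-trivial deformations. For the dKP hierarchy they exhaust all reductions of finite order. For the hierarchy of Pavlov's chain there are exactly two further types, governed by the affine and the projective Lie algebras of the line.

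Three questions remain open. For a non-trivial reduction with constant dispersion laws, we obtain linear degeneracy only at one of its own characteristics, and not on a whole curve. The reductions of the Mikhalev system which have a constant dispersion law, including those with negative eigenvalues in \cite{FNR}, are not covered by Theorem \ref{mikh}. Finally, we have not classified the non-polynomial reductions which are compatible with only finitely many flows.

\end{document}
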